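\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[A short proof of dispersion on delta trees]{A short proof of dispersion for the Schr\"odinger equation on delta trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the dispersive estimate of Banica and Ignat for the Schr\"odinger equation on a tree with $\delta$-couplings, and hence on the line with finitely many Dirac potentials. The proof works for all strengths and all lengths, so their non-resonance condition can be dropped. It rests on the elementary fact that such a tree has no nonnegative eigenvalue. The absence of the eigenvalue $0$ controls the low frequencies, and the absence of the eigenvalue $1$ on rescaled trees controls the others.
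\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the time decay of Schr\"odinger evolutions with point interactions, on the line and on trees. The model is the free group on $\R$, which satisfies
\[
\|e^{it\Delta}u_0\|_{L^\infty(\R)}\leq C|t|^{-1/2}\|u_0\|_{L^1(\R)},\qquad t\neq0.
\]
For a perturbed operator, bound states have to be removed before such a bound can hold. Throughout, $P$ is the projection onto the orthogonal complement of the discrete spectral subspace.

We begin with the line and the operator
\[
H_\alpha=-\Delta+\sum_{j=1}^p\alpha_j\,\delta(x-x_j),\qquad \alpha_j\in\R,\quad x_1<\dots<x_p.
\]
Dispersion was proved for one potential in \cite{AS,DH} and for two symmetric potentials in \cite{KoSa}. An approach through wave operators is developed in \cite{DMW}. Banica and Ignat \cite{BI14} treated every $p$, under a condition on the strengths and positions that is recalled below. Recently Duboscq, Durand-Simonnet and Le Coz \cite{DDL} considered infinitely many potentials placed at the integers. Their result allows a zero resonance when $\sum j^2|\alpha_j|<\infty$. Following \cite{GS}, they use Jost solutions, Born series and Wiener's lemma.

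\begin{theo}\label{line}
For all strengths $\alpha_j$ and positions $x_j$ there is a constant $C$ such that
\[
\|e^{-itH_\alpha}Pu_0\|_{L^\infty(\R)}\leq C|t|^{-1/2}\|u_0\|_{L^1(\R)},\qquad t\neq0.
\]
If the strengths are positive, then $P=I$.
\end{theo}

We turn to trees. Let $\Gamma$ be a metric tree with $p$ vertices and finitely many edges, whose external edges are half-lines. Let $H$ be the Laplacian on $\Gamma$ with a $\delta$-coupling of strength $\alpha_v\in\R$ at each vertex $v$; the definitions are in \S\ref{prelim}. Dispersion for Kirchhoff couplings, $\alpha_v=0$, was proved in \cite{BI11}, and \cite{AAN} gives sufficient conditions for it on Kirchhoff graphs that may have cycles. Star graphs with general couplings are treated in \cite{GI}. For $\delta$-couplings on trees, the main theorem of \cite{BI14} gives dispersion provided that
\begin{equation}\label{cond}
\partial_\omega^{p-1}\det D(\omega)\big|_{\omega=0}\neq0,
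\end{equation}
where $D(\omega)$ is the matrix of the vertex conditions described in the Appendix. It also states that positive strengths satisfy \eqref{cond}. We prove that theorem in the following stronger form.

\begin{theo}\label{main}
For all real strengths and all lengths of the finite edges there is a constant $C$ such that
\begin{equation}\label{disp}
\|e^{-itH}Pu_0\|_{L^\infty(\Gamma)}\leq C|t|^{-1/2}\|u_0\|_{L^1(\Gamma)},\qquad t\neq0.
\end{equation}
If the strengths are positive, then \eqref{cond} is satisfied and \eqref{disp} holds with $P=I$.
\end{theo}

Theorem \ref{line} is the case where every vertex has degree two.

The argument in \cite{BI14} computes $\det D$ by recursion on the vertices, bounds it from below by induction, and then compares its order of vanishing at $0$ with that of the numerators in Cramer's rule. Our proof of \eqref{disp} computes no determinant and uses no induction. The resolvent at energy $k^2$ is governed by one matrix, which depends on $s=1/k$ and on the phases $\theta_e=k\ell_e$ of the finite edges. We regard $s$ and $\theta$ as independent variables. A singularity at a real point $(s,\theta)$ would produce an eigenfunction on another delta tree, which is impossible. So the matrix is smooth, even at $s=0$, and its Fourier series in $\theta$ takes care of all $|k|\geq1$. At $k=0$, a pole is ruled out by the spectral theorem.

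Several ingredients are borrowed. The formula for the resolvent in terms of vertex scattering matrices is that of Kostrykin and Schrader \cite{KS06}, and the torus of phases goes back to Barra and Gaspard \cite{BG}. Lemmas \ref{noeig} and \ref{inv} adapt to $\delta$-couplings the argument by which Colin de Verdi\`ere and Truc \cite[\S3]{CT} obtain a resonance-free strip for Kirchhoff trees. Trigonometric expansions were used to prove dispersion for Kirchhoff couplings in \cite{BI11,AAN}. All that we need from these works is proved below.

Section \ref{prelim} fixes the setting and locates the eigenvalues. Section \ref{proof} contains the proof of \eqref{disp}. Condition \eqref{cond} plays no part in that proof, and the assertion about it is checked in the Appendix.

\section{Preliminaries on trees and $\delta$-couplings}\label{prelim}

The tree $\Gamma$ has $p-1$ finite edges $e$, with lengths $\ell=(\ell_e)$, and finitely many \emph{rays}, which are half-lines attached to one vertex. As in \cite{BI14}, every vertex $v$ has degree $d_v\geq2$, rays included. Functions on $\Gamma$ are functions on the disjoint union of the closed edges.

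An \emph{end} is a pair $h=(v,e)$ where $v$ is an endpoint of the edge $e$; we write $h\sim v$. A ray has one end, and a finite edge has two ends $h$ and $\bar h$. For $x\in e$, let $x_h$ be the distance from $v$ to $x$. We denote by $u_h$ and $u_h'$ the value of $u|_e$ and its derivative with respect to $x_h$, both taken at $v$. The $\delta$-coupling at $v$ requires that, for some number $u(v)$,
\begin{equation}\label{delta}
u_h=u(v)\quad\text{for all }h\sim v,\qquad\qquad\sum_{h\sim v}u_h'=\alpha_v\,u(v).
\end{equation}
The operator $H$ acts as $-d^2/dx^2$ on the functions that are in $H^2(e)$ on each edge and satisfy \eqref{delta} at each vertex. It is self-adjoint \cite{KS99}, and its quadratic form is
\[
Q(u)=\int_\Gamma|u'|^2+\sum_v\alpha_v|u(v)|^2 .
\]

\begin{lemma}\label{noeig}
Whatever the lengths and the strengths, $H$ has no eigenvalue in $[0,\infty)$.
\end{lemma}

\begin{proof}
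Suppose that $Hu=\lambda u$ with $\lambda\geq0$ and $u\neq0$. On a ray, $u$ is square integrable and either trigonometric or affine, so it vanishes. The edges on which $u\not\equiv0$ therefore form a nonempty finite forest of finite edges. Some vertex $v$ lies on exactly one of them, say $e$. As $d_v\geq2$, the function $u$ vanishes on another edge at $v$, so $u(v)=0$. The second condition in \eqref{delta} then gives $u'_{(v,e)}=0$. Hence $u\equiv0$ on $e$, a contradiction.
\end{proof}

The form $Q$ is nonnegative on the functions vanishing at all vertices, a subspace of codimension $p$. So the negative spectrum of $H$ consists of at most $p$ eigenvalues, and it is empty if all $\alpha_v\geq0$. With Lemma \ref{noeig}, this shows that $P=\mathbf 1_{(0,\infty)}(H)$, and that $P=I$ for nonnegative strengths.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The vertex conditions in scattering form}
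Given $k\neq0$, define the incoming and outgoing amplitudes $a=(a_h)$ and $b=(b_h)$ of a function $u$ by
\[
u_h=a_h+b_h,\qquad u_h'=ik(b_h-a_h).
\]
The first condition in \eqref{delta} says that $b_h=u(v)-a_h$. The second then becomes $(d_v+i\alpha_v/k)\,u(v)=2\sum_{j\sim v}a_j$. Thus, away from the poles of the expression below, the couplings are equivalent to
\begin{equation}\label{S}
b=S(1/k)\,a,\qquad\text{where}\quad (S(s)a)_h=\frac{2}{d_v+i\alpha_vs}\sum_{j\sim v}a_j-a_h\quad(h\sim v).
\end{equation}
For real $s$ the matrix $S(s)$ is unitary. Indeed, its block at $v$ multiplies vectors of sum zero by $-1$ and constant vectors by $(d_v-i\alpha_vs)/(d_v+i\alpha_vs)$.

For an end $h=(v,e)$, let $\phi_h(k,x)=e^{ikx_h}$ if $x\in e$, and $\phi_h(k,x)=0$ on the other edges. For a vector $\theta=(\theta_e)$ indexed by the finite edges, set
\[
(T(\theta)b)_h=e^{i\theta_e}\,b_{\bar h}\quad\text{if $e$ is finite},\qquad (T(\theta)b)_h=0\quad\text{if $e$ is a ray}.
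\]
Since $x_{\bar h}=\ell_e-x_h$, the function $\sum_hb_h\phi_h(k,\cdot)$ has outgoing amplitudes $b$ and incoming amplitudes $T(k\ell)b$.

\begin{lemma}\label{inv}
The matrix $I-S(s)T(\theta)$ is invertible for all $s\in\R$ and $\theta\in\R^{p-1}$.
\end{lemma}

\begin{proof}
Let $b=S(s)T(\theta)b$. By unitarity $|b|^2=|T(\theta)b|^2$, and the right-hand side is the sum of $|b_h|^2$ over the ends of finite edges. So $b_h=0$ at the ends of the rays. By periodicity we may assume that all $\theta_e>0$. Give the tree the new lengths $\theta_e$ and the new strengths $s\alpha_v$, and consider on it the function $u=\sum_hb_h\phi_h(1,\cdot)$. This function has compact support and solves $-u''=u$. It satisfies the new couplings, by \eqref{S} with $k=1$. Lemma \ref{noeig} gives $u=0$, and hence $b=0$.
\end{proof}

\subsection{The kernel of the resolvent}
By Lemma \ref{inv}, the matrix
\[
F(s,\theta)=\big(I-S(s)T(\theta)\big)^{-1}S(s)
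\]
is $C^\infty$ on $\R\times(\R/2\pi\Z)^{p-1}$. It is a rational function of $s$ and the $e^{i\theta_e}$. Therefore $F(1/k,k\ell)$ is meromorphic in $k$ on the whole of $\C$, with no pole on $\R\setminus\{0\}$. Put
\begin{align*}
W(k;x,y)&=\sum_{h,j}F_{hj}(1/k,k\ell)\,\phi_h(k,x)\,\phi_j(k,y),\\
K(k;x,y)&=\chi(x,y)\,e^{ik|x-y|}+W(k;x,y),
\end{align*}
where $\chi(x,y)$ is $1$ if $x$ and $y$ are on the same edge and $0$ otherwise.

\begin{lemma}\label{res}
For all $k$ with $\operatorname{Im}k>0$, outside a set with no accumulation point in $\C$, and for all compactly supported $f\in L^2(\Gamma)$,
\[
-2ik\,(H-k^2)^{-1}f(x)=\int_\Gamma K(k;x,y)f(y)\,dy.
\]
\end{lemma}

\begin{proof}
We exclude the poles of $S(1/k)$, the zeros of $\det(I-S(1/k)T(k\ell))$, and the finitely many $k$ for which $k^2$ is a negative eigenvalue. For any vector $b$, the function
\[
u(x)=\int_\Gamma\chi(x,y)\,e^{ik|x-y|}f(y)\,dy+\sum_hb_h\phi_h(k,x)
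\]
is in $H^2(e)$ and solves $-u''-k^2u=-2ikf$ on each edge $e$. The integral term has outgoing amplitudes $0$ and incoming amplitudes $a^0_j=\int_\Gamma\phi_j(k,y)f(y)\,dy$. By \eqref{S}, $u$ is in the domain of $H$ exactly when $b=S(1/k)\big(a^0+T(k\ell)b\big)$, that is, when $b=F(1/k,k\ell)\,a^0$.
\end{proof}

\subsection{Regularity at $k=0$}

\begin{lemma}\label{zero}
For all $x,y$, the singularity of $W(k;x,y)$ at $k=0$ is removable. Moreover, $W$ and $\partial_kW$ are bounded when $k\in[-1,1]$ and $x,y$ range over a bounded set.
\end{lemma}

\begin{proof}
Near $k=0$ we have a Laurent expansion $W=\sum_{\nu\geq\nu_0}k^\nu w_\nu(x,y)$. It converges uniformly for bounded $x,y$, and each $w_\nu$ is continuous on each product of two edges. Suppose that the first coefficient not identically zero is $w_{-m}$, with $m\geq1$. Take compactly supported $f,g\in L^2(\Gamma)$ and let $k\to0$ along the half-line $\arg k=\pi/4$. By Lemma \ref{res},
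\[
\iint w_{-m}(x,y)f(y)\overline{g(x)}\,dy\,dx=\lim_{k\to0}\,-2ik^{m-1}\big\langle k^2(H-k^2)^{-1}f,g\big\rangle .
\]
Since $k^2$ is purely imaginary, $|k^2/(\lambda-k^2)|\leq1$ for real $\lambda$, and this quotient tends to $0$ if $\lambda\neq0$. By Lemma \ref{noeig}, $0$ is not an eigenvalue of $H$. The spectral theorem and dominated convergence then show that the limit is $0$. Hence $w_{-m}\equiv0$, a contradiction.

The bounds follow from Cauchy's formula on a small fixed circle when $k$ is near $0$, and from continuity on the rest of $[-1,1]$.
\end{proof}

\subsection{Conclusion of the proof}
We use van der Corput's inequality: for every bounded interval $J$, every $r\in\R$ and every $\psi\in C^1(\overline J)$,
\begin{equation}\label{vdc}
\Big|\int_Je^{-itk^2+ikr}\psi(k)\,dk\Big|\leq C_0|t|^{-1/2}\Big(\sup_J|\psi|+\int_J|\psi'|\Big),
\end{equation}
with an absolute constant $C_0$. For $\psi=1$ this is the boundedness of the Fresnel integrals, after completing the square. The general case follows by one integration by parts.

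\begin{proof}[Proof of \eqref{disp}]
Let $f,g\in L^2(\Gamma)$ have compact support. By Lemma \ref{res}, the boundary values of $(H-z)^{-1}$ at $z=k^2\pm i0$, $k>0$, have the kernels $\pm\frac{i}{2k}K(\pm k;x,y)$. Stone's formula therefore gives, for $N>1$,
\[
\big\langle e^{-itH}\mathbf 1_{(0,N^2)}(H)f,g\big\rangle=\frac1{2\pi}\iint\Big(\int_{-N}^Ne^{-itk^2}K(k;x,y)\,dk\Big)f(y)\overline{g(x)}\,dy\,dx .
\]
(Apply it on $(\varepsilon^2,N^2)$ and let $\varepsilon\to0$, using Lemma \ref{zero}.) It is enough to bound the inner integral by $C|t|^{-1/2}$, uniformly in $x$, $y$ and $N$. Indeed, letting $N\to\infty$ then gives $|\langle e^{-itH}Pf,g\rangle|\leq C|t|^{-1/2}\|f\|_{L^1}\|g\|_{L^1}$, and \eqref{disp} follows by density. The term $\chi e^{ik|x-y|}$ is covered by \eqref{vdc} with $\psi=1$, so only $W$ remains.

\smallskip
\emph{The range $|k|\leq1$.} If $x$ is on a ray, let $x^*$ be the initial point of that ray. Otherwise let $x^*=x$. Then $\phi_h(k,x)=e^{ik|x-x^*|}\phi_h(k,x^*)$ for every $h$, so that
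\[
W(k;x,y)=e^{ik(|x-x^*|+|y-y^*|)}\,W(k;x^*,y^*).
\]
The points $x^*,y^*$ stay in a bounded set. By Lemma \ref{zero}, inequality \eqref{vdc} with $\psi=W(\cdot\,;x^*,y^*)$ gives the required bound.

\smallskip
\emph{The range $1\leq|k|\leq N$.} Fix two ends $h,j$ and expand in a Fourier series
\[
F_{hj}(s,\theta)=\sum_{n\in\Z^{p-1}}c_n(s)\,e^{in\cdot\theta}.
\]
Since $F$ is smooth, integration by parts in $\theta$ gives
\[
|c_n(s)|+|c_n'(s)|\leq C(1+|n|)^{-p}\qquad\text{for }|s|\leq1 .
\]
The $(h,j)$ term of $W(k;x,y)$ vanishes unless $x$ and $y$ lie on the edges of $h$ and $j$ respectively, and then it equals
\[
\sum_{n\in\Z^{p-1}}c_n(1/k)\,e^{ik(n\cdot\ell+x_h+y_j)} .
\]
Apply \eqref{vdc} on $[1,N]$ and on $[-N,-1]$ with $\psi(k)=c_n(1/k)$. As $\int_{|k|\geq1}|\psi'(k)|\,dk=\int_{-1}^1|c_n'(s)|\,ds$, the $n$-th term contributes at most $C|t|^{-1/2}(1+|n|)^{-p}$. This is summable over $\Z^{p-1}$, and there are finitely many pairs $(h,j)$.
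\end{proof}

\begin{rem}
One cannot apply \eqref{vdc} directly to the entries of $F(1/k,k\ell)$. For instance, take two vertices of degree three, and let $h,j$ be the ends of two rays attached to different vertices. Then $F_{hj}(0,\theta)=4e^{i\theta}/(9-e^{2i\theta})$. As $k\to\infty$, the modulus of $F_{hj}(1/k,k\ell)$ keeps oscillating, with lower limit $2/5$ and upper limit $1/2$, so its derivative is not integrable. In \S3.5 of the arXiv version of \cite{BI14} the derivatives of these coefficients are taken to be integrable. The Fourier expansion above replaces that step.
\end{rem}

\section{Appendix: Condition \eqref{cond} for positive strengths}

We first recall the matrix $D(\omega)$ of \cite[\S\S3.1--3.2]{BI14}, up to the order of its rows and columns. Parametrize each edge starting from one of its endpoints. Consider the functions $u$ equal to $c_ee^{\omega x}+\tilde c_ee^{-\omega x}$ on the finite edges and to $\tilde c_ee^{-\omega x}$ on the rays. At each vertex $v$, number the ends $h_1,\dots,h_{d_v}$. Then $D(\omega)$ is the square matrix that sends the coefficients $c_e,\tilde c_e$ to the numbers
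\[
u_{h_i}-u_{h_{i+1}}\quad(1\leq i<d_v),\qquad\frac{1}{\omega+\alpha_v}\Big(\alpha_vu_{h_1}-\sum_{h\sim v}u_h'\Big),
\]
where $v$ runs over the vertices.

\begin{lemma}
If all $\alpha_v>0$, then $\det D(\omega)$ vanishes at $\omega=0$ to order exactly $p-1$.
\end{lemma}

\begin{proof}
On each of the $p-1$ finite edges, replace the basis $e^{\pm\omega x}$ by $\cosh\omega x$, $\omega^{-1}\sinh\omega x$. Each of these changes of basis has determinant $\pm2\omega$. Thus
\[
\det D(\omega)=\pm(2\omega)^{p-1}\det\widehat D(\omega),
\]
where the new matrix $\widehat D$ is analytic at $0$. A vector in the kernel of $\widehat D(0)$ describes a function $u$ that is affine on the finite edges, is constant on the rays, and satisfies \eqref{delta}. Integration by parts on the finite edges gives
\[
0=-\int_\Gamma u''\,\overline u=\int_\Gamma|u'|^2+\sum_v\alpha_v|u(v)|^2 .
\]
So $u=0$, and $\det\widehat D(0)\neq0$.
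\end{proof}

This proves \eqref{cond} for positive strengths. We saw in \S\ref{prelim} that $P=I$ in this case, so the proof of Theorem \ref{main} is complete.

\end{document}
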